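\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title[Blow-up for the Ohkitani model]
{Generic finite-time blow-up for the Ohkitani model in every Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ohkitani model is the inviscid active scalar equation with velocity
$u=\nabla^\perp(\log(I-\Delta))^\mu\theta$ and $\mu=1$. It has been
conjectured to be globally regular. This paper shows that global regularity
fails in $H^s$ for every $s>3$, on the plane and on the torus, and that it
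fails generically. For a residual set of data in $H^s$, the unique local
solution cannot be continued with Lipschitz velocity past the time
$\log(s/2)/(2\nu)$, where $-\nu^2$ is the Hessian determinant of the datum at
any of its nondegenerate saddles. No force, boundary or symmetry is used. For
$\mu>1$, generic $C^\infty$ data admit no solution with bounded second
derivatives on any time interval. For $\mu=1$ and $C^\infty$ data, generic
solutions blow up or grow faster than any prescribed function, and blow-up can
always be produced by an arbitrarily small force that lies in $L^1_tH^k_x$ for
all $k$. Unforced blow-up from $C^\infty$ data with $\mu=1$ is left open.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the global regularity problem for the inviscid
active scalar equation
\begin{align}
\begin{split}\label{ohk}
&\partial_t\theta+u\cdot\nabla\theta=0,\qquad \theta(\cdot,0)=\theta_0,\\
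&u=\nabla^\perp\Gamma\theta,\qquad \Gamma=(\log(I-\Delta))^\mu,
\end{split}
\end{align}
on $\Omega=\R^2$ or $\T^2$. For $\mu=1$ this is the Ohkitani model. It arises
at the singular end of the generalized surface quasi-geostrophic (SQG) family
$u=\nabla^\perp\Lambda^{\beta-2}\theta$, $\Lambda=(-\Delta)^{1/2}$, in which
$\beta=0$ is the Euler equation and $\beta=1$ is the SQG equation \cite{CMT}.
The nonlinearity vanishes at $\beta=2$. Dividing it by $\beta-2$ before passing
to the limit leaves the velocity $\nabla^\perp(\log\Lambda)\theta$. On the basis
of numerical computations, Ohkitani \cite{Oh1,Oh2} conjectured that the limiting
equation is globally regular.

Chae, Constantin, C\'ordoba, Gancedo and Wu \cite{CCCGW} stated the question for
(\ref{ohk}) with $\mu>0$, and proved local well-posedness in $H^4$ when a
fractional dissipation is added. Chae, Jeong, Na and Oh \cite{CJNO} removed the
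dissipation for $\mu\le1$. They solved the equation locally for data in $H^s$,
$s>4$, in a Sobolev space whose index decreases in time, and asked whether these
solutions can blow up. Chae, Jeong and Oh \cite{CJO} showed that the index cannot
be kept fixed. Their result allows the solution to remain classical forever with
a smaller index. For $\beta<2$, singularities have been constructed in the
presence of a boundary \cite{KRYZ,Zl}, and with a force of limited Sobolev
regularity \cite{CDLM}.

\vskip .1in
We prove three main results. They use the following notion of solution, in which
the nonlinear term is understood as
$\nabla^\perp\cdot(\Gamma\theta\,\nabla\theta)$.

\begin{define}\label{strong}
A strong solution on $[0,T]$ is a distributional solution with
$$
\|\theta\|_T:=\|\theta\|_{L^\infty(0,T;H^1)}+\|\theta\|_{L^1(0,T;W^{2,\infty})}<\infty .
$$
The supremum of the times $T$ for which one exists is denoted by $T^*(\theta_0)$.
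\end{define}

A \emph{saddle} of $\theta_0$ is a critical point $p$ with
$\det\nabla^2\theta_0(p)<0$, and its \emph{rate} is
$(-\det\nabla^2\theta_0(p))^{1/2}$. Let $\nu(\theta_0)$ be the supremum of these
rates, with $\nu(\theta_0)=0$ if there is no saddle. A set is \emph{residual} if
it contains a countable intersection of dense open sets. Our first result
disproves the conjecture for data of any finite Sobolev regularity and answers
the question of \cite{CJNO}.

\begin{thm}\label{main}
Let $\mu=1$ and $s>3$. Every $\theta_0\in H^s(\Omega)$ has a unique strong
solution, with $T^*(\theta_0)>0$. For all $\theta_0$ in a residual subset of
$H^s(\Omega)$, we have $\nu(\theta_0)>0$ and
\begin{equation}\label{life}
T^*(\theta_0)\le\frac1{2\nu(\theta_0)}\,\log\frac s2<\infty .
\end{equation}
\end{thm}

\begin{rem}\label{rems}
{\rm (a)} A weak solution in $L^\infty_tL^2_x$ with datum in $H^1$ and
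$\nabla u\in L^1_tL^\infty_x$ is strong. Hence every weak solution has
$\int_0^T\|\nabla u\|_{L^\infty}dt=\infty$ for each $T>T^*$.

{\rm (b)} The order $\log s$ is optimal. Data close enough in $H^s$ to a smooth
steady state, such as $\sin x_1\sin x_2$ on $\T^2$, have $T^*\ge c\log(s/4)$ with
$c>0$ independent of $s$.

{\rm (c)} Residual sets are dense, so the data can be arbitrarily small. The proof
also works in the closure of $C_c^\infty(D)$ for a disc $D$, so they can be
compactly supported.

{\rm (d)} For $\mu=1$ we use only that the symbol of $\Gamma$ is nonnegative,
satisfies (\ref{symb}) below, and equals $\log(1+|\xi|^2)+O(1)$. After adding a
constant to the symbol and multiplying $\theta$ by a constant, this covers
$-\log(10+\Lambda)$, which is used in \cite{CJNO}, and Ohkitani's $-\log\Lambda$
on $\T^2$. For these, $2\nu$ becomes $\nu$ in (\ref{life}).
\end{rem}

The mechanism is as follows. A small oscillation of frequency $\xi$ travels along
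the level curves of $\theta$ at a speed close to $2|\nabla\theta|\log|\xi|$. At a
saddle it is compressed according to $\frac{d}{dt}\log|\xi|=2\nu\log|\xi|$. The
rate $\nu$ stays constant for all time, because $\theta$ is rearranged by
area-preserving maps. Frequency $\lambda$ therefore becomes
$\lambda^{\exp(2\nu t)}$, and any finite number of derivatives is used up in
finite time. This is a form of the degenerate dispersion studied near shear flows
in \cite{JO,CJO}. The same frequency law appears in \cite{CJNO}, for a linear
one-dimensional model that motivates the decreasing Sobolev index.

The difficulty is to follow the oscillation until its second derivatives are
large, since Sobolev estimates lose control of the nonlinear term well before
then. Moreover, the separatrices of a generic saddle form a figure eight, so the
oscillation returns to the saddle and crosses itself. We propagate regularity
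along the vector fields tangent to the figure eight, and along one additional
field that limits the frequency of the returning wave (see (\ref{defV})). In the
resulting class the nonlinearity is small enough to construct an approximate
solution of arbitrarily high order.

\vskip .1in
Our second result concerns $\mu>1$. Here the conjecture fails for $C^\infty$ data,
and the dissipation in the local theorem of \cite{CCCGW} cannot be dropped. We
write $H^\infty=\bigcap_kH^k$, with its Fr\'echet topology.

\begin{thm}\label{super}
Let $\mu>1$. For all $\theta_0$ in a residual subset of $H^\infty(\Omega)$, and for
every $T>0$, (\ref{ohk}) has no solution in $L^\infty(0,T;H^1\cap W^{2,\infty})$.
\end{thm}

The exponent is sharp, since smooth data have local smooth solutions when $\mu=1$
(Proposition \ref{lwp}). Our last result is about these solutions.

\begin{thm}\label{smooth}
Let $\mu=1$.

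{\rm (a)} Let $H:[0,\infty)\to(0,\infty)$ be continuous. For all $\theta_0$ in a
residual subset of $H^\infty(\Omega)$, either $T^*(\theta_0)<\infty$ or
$\limsup_{t\to\infty}\|\nabla^2\theta(t)\|_{L^\infty}/H(t)=\infty$.

{\rm (b)} Let $\theta_0\in H^\infty(\Omega)$, $k\in\mathbb N$ and $\delta>0$. There
are $T<\infty$, a force $f\in\bigcap_mL^1(0,T;H^m)$ with
$\|f\|_{L^1(0,T;H^k)}<\delta$, and a solution $\theta\in C([0,T);H^\infty)$ of
$\partial_t\theta+u\cdot\nabla\theta=f$ with datum $\theta_0$, such that
$\limsup_{t\to T}\|\nabla^2\theta(t)\|_{L^\infty}=\infty$.
\end{thm}

The force in (b) serves to increase $\nu$, which the unforced equation conserves.
We do not prove unforced blow-up from $C^\infty$ data when $\mu=1$, and we have no
result for $\mu<1$.

\vskip .1in
Several of our tools are borrowed. Estimates with a decreasing index go back to
\cite{BC} and were brought to this equation in \cite{CJNO}. The use of tangent
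vector fields follows the theory of striated regularity \cite{Che}. High-order
approximate solutions are used as in \cite{Gr}. Baire's theorem has been used
before to deduce generic statements from norm inflation; see for instance
\cite{ST}.

\section{Local strong solutions}\label{local}

This section contains the local theory and the energy estimates used later. We
write $\{f_1,f_2\}=\nabla^\perp f_1\cdot\nabla f_2$, $\jp\xi=(1+|\xi|^2)^{1/2}$ and
$\ell(\xi)=\log\jp\xi$. A \emph{logarithmic symbol} is a continuous real radial
function $\gamma$ with $\gamma(0)=0$ and
\begin{equation}\label{symb}
|\partial^\alpha\gamma(\xi)|\le C_\alpha|\xi|^{-|\alpha|}\min(|\xi|,1)
\qquad(\alpha\ne0,\ \xi\neq0).
\end{equation}
Throughout the section $\gamma$ is such a symbol, and constants depend on it only
through the $C_\alpha$. Set $M(\theta)=\|\theta\|_{L^2}+\|\nabla^2\theta\|_{L^\infty}$,
so that $\|\theta\|_{W^{2,\infty}}\le CM(\theta)$.

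\begin{prop}\label{lwp}
Strong solutions of $\partial_t\theta+\{\gamma(D)\theta,\theta\}=0$ are unique. They
exist for a positive time if $\theta_0\in H^s$ with $s>3$. If $\theta_0\in H^\infty$,
a strong solution on $[0,T)$ with $\int_0^TM(\theta)\,dt\le B$ satisfies
$\|\theta(t)\|_{H^k}\le C(k,\theta_0,B)$ for all $k$, and it extends smoothly
beyond $T$.
\end{prop}

The proof rests on two lemmas. The first expresses the commutator cancellation
exploited in \cite{CCCGW}.

\begin{lemma}\label{comm}
$\|[\nabla^\perp b\cdot\nabla,\gamma(D)]\|_{L^2\to L^2}\le C\|b\|_{W^{2,\infty}}$.
\end{lemma}

In the second lemma it is essential that the logarithmic term has a coefficient
linear in $s$. We write $|f|_s=\|\ell(D)^{1/2}\jp D^sf\|_{L^2}$.

\begin{lemma}\label{lose}
Let $s\ge1$ and $\theta,w,b\in H^\infty$. Then
\begin{align}
\Big|\int\{\gamma(D)\theta,\theta\}\jp D^{2s}\theta\Big|
&\le M(\theta)\big(C_0s|\theta|_s^2+C_s\|\theta\|_{H^s}^2\big),\label{lose1}\\
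\Big|\int\{\gamma(D)w,b\}\jp D^{2s}w\Big|
&\le C_0s\|b\|_{H^4}|w|_s^2+C_s\|b\|_{H^{2s+5}}\|w\|_{H^s}^2,\label{lose2}
\end{align}
where $C_0$ is independent of $s$ and $C_s$ is locally bounded in $s$.
\end{lemma}

We deduce the proposition first and prove the lemmas afterwards.

\begin{proof}[Proof of Proposition \ref{lwp}]
The difference $e=\theta-\theta'$ of two strong solutions obeys
$\partial_te+\{\gamma(D)\theta',e\}+\{\gamma(D)e,\theta\}=0$. Since
$\partial_te\in L^1_tH^{-1}$ and $e\in L^\infty_tH^1$, we may pair the equation with
$e$. The first bracket contributes nothing, and Lemma \ref{comm} gives
\begin{equation}\label{stab}
\frac d{dt}\|e\|_{L^2}^2\le C\|\theta\|_{W^{2,\infty}}\|e\|_{L^2}^2 .
\end{equation}
This proves uniqueness.

Let $s(t)=s\exp(-C_0\int_0^tM(\theta))$. Differentiating the index in
$\frac12\|\theta\|^2_{H^{s(t)}}$ produces $\dot s|\theta|_{s(t)}^2$, which cancels
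the first term on the right of (\ref{lose1}). Hence, while $s(t)\ge1$,
\begin{equation}\label{apriori}
\|\theta(t)\|_{H^{s(t)}}\le\|\theta_0\|_{H^s}\exp\Big(C_s\int_0^tM(\theta)\Big).
\end{equation}
The same computation applies to the Friedrichs approximations, in which the datum
and the nonlinear term are projected onto $|\xi|\le n$. As
$M(\theta)\le C\|\theta\|_{H^{(s+3)/2}}$ for $s>3$, these approximations are bounded
in $H^{(s+3)/2}$ on a time interval independent of $n$. A subsequence converges to
a strong solution.

If $\theta_0\in H^\infty$, we use (\ref{apriori}) with $s=ke^{C_0B}$. It shows that
the solution is smooth, satisfies the stated bounds, and can be restarted as long as
$\int M(\theta)\,dt$ is finite. By uniqueness it coincides with any strong solution.
\end{proof}

In the same way, (\ref{lose2}) gives a linear estimate. Suppose that $v$ and $b$ are
bounded in every $H^k$ on $[0,T]$, that the symbols $\gamma_t$ satisfy (\ref{symb})
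uniformly, and that $\partial_tw+v\cdot\nabla w+\{\gamma_t(D)w,b\}=f$. Then for each
$k$ there is $k'$ with
\begin{equation}\label{linlose}
\|w\|_{L^\infty_tH^k}\le C_k\big(\|w(0)\|_{H^{k'}}+\|f\|_{L^\infty_tH^{k'}}\big).
\end{equation}

To prove the lemmas, fix a smooth radial $\chi$ equal to $1$ for $|\xi|\le1$ and to
$0$ for $|\xi|\ge2$. Let $S_j=\chi(2^{-j}D)$, $\Delta_0=S_0$ and
$\Delta_j=\varphi_j(D)=S_j-S_{j-1}$ for $j\ge1$. Let $c_j$ be the value of $\gamma$ at
$|\xi|=2^j$. By (\ref{symb}), $|c_j-c_k|\le C|j-k|$, and the kernels of
$(\gamma(D)-c_j)\Delta_j$ are bounded in $L^1$. The identity
\begin{equation}\label{abel}
\gamma(D)S_k=\sum_{j\le k}(\gamma(D)-c_j)\Delta_j+c_kS_k-\sum_{j<k}(c_{j+1}-c_j)S_j
\end{equation}
then shows that $\gamma(D)S_k$ has norm at most $C(k+1)$ on $L^\infty$.

\begin{proof}[Proof of Lemma \ref{comm}]
Let $v=\nabla^\perp b$. The commutator is symmetric, so by Schur's test it suffices
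to show, for $j\le k$, that
$$
\big\|\Delta_k[v\cdot\nabla,\gamma(D)]\Delta_j\big\|_{L^2\to L^2}
\le C(1+k-j)2^{j-k}\|v\|_{W^{1,\infty}} .
$$
This is clear for $k\le10$. For $k>10$ replace $\gamma$ by $\gamma-c_k$, which does
not change the commutator. If $j<k-5$, only the frequencies of $v$ comparable to
$2^k$ contribute. That part of $v$ is bounded by $C2^{-k}\|\nabla v\|_{L^\infty}$,
so each of the two terms of the commutator obeys the bound. If $j\ge k-5$, we may
also multiply $\gamma-c_k$ by a cutoff to an annulus of radius comparable to $2^k$.
The resulting kernel $K$ has $\int|q||K(q)|dq\le C2^{-k}$. Its commutator with $v$
thus has norm at most $C2^{-k}\|\nabla v\|_{L^\infty}$, which compensates for the
gradient.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lose}]
Both integrals are trilinear forms over $\xi_1+\xi_2+\xi_3=0$. Write
$\gamma_i=\gamma(\xi_i)$ and $P_i=\jp{\xi_i}^{2s}$. The factor $\xi_1\wedge\xi_2$ is
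alternating in the three variables.

In (\ref{lose2}) let $\xi_1$ be the frequency of $b$. After symmetrizing in
$\xi_2,\xi_3$, the symbol is a constant multiple of
$(\xi_1\wedge\xi_2)\big(\gamma_2(P_3-P_2)-(\gamma_3-\gamma_2)P_2\big)$. If
$|\xi_1|\le\jp{\xi_2}/(2s)$, the mean value theorem bounds it by
$$
Cs|\xi_1|^2(1+\ell(\xi_2))^{1/2}(1+\ell(\xi_3))^{1/2}\jp{\xi_2}^s\jp{\xi_3}^s .
$$
Otherwise it is at most $C_s\jp{\xi_1}^{2s+3}$. Young's inequality gives
(\ref{lose2}).

In (\ref{lose1}) we symmetrize in all variables and obtain a constant multiple of
$$
m=(\xi_1\wedge\xi_2)\big((\gamma_2-\gamma_1)(P_3-P_2)-(\gamma_3-\gamma_2)(P_2-P_1)\big).
$$
We use the following fact. Suppose that a symbol is supported in
$|\xi_1|\le C2^j$, $|\xi_2|\le C2^k$, and that its derivatives
$\partial_{\xi_1}^\alpha\partial_{\xi_2}^\beta$ are $O(A2^{-j|\alpha|-k|\beta|})$.
Then its kernel has $L^1$ norm $O(A)$, so the form has norm $O(A)$ on
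$L^\infty\times L^2\times L^2$.

Let $\pi_1=\sum_{k\ge20}\chi(2^{10-k}\xi_1)\varphi_k(\xi_2)$, and let $\pi_2,\pi_3$ be
its cyclic permutations. On the support of $1-\pi_1-\pi_2-\pi_3$ the three
$\jp{\xi_i}$ are comparable. There, bounded frequencies contribute at most
$C_s\|\theta\|_{L^2}^3$. At a large frequency $2^k$ the symbol $m$ has size
$2^{(2s+2)k}$, since it contains only differences of $\gamma$. These pieces contribute
at most $C_s\|\nabla^2\theta\|_{L^\infty}\|\theta\|_{H^s}^2$ in total.

By symmetry it remains to treat $\pi_1m$. Taylor's formula in $\xi_1$ gives
$$
\frac{m}{\sqrt{P_2P_3}}=(\xi_1\wedge\xi_2)\Big[(\gamma_2-\gamma_1)
\Big(\frac{2s\,\xi_1\cdot\xi_2}{\jp{\xi_2}^2}+\xi_1\cdot r_2\xi_1\Big)
-(r_1\cdot\xi_1)\frac{P_2-P_1}{\sqrt{P_2P_3}}\Big].
$$
On the $k$-th piece of $\pi_1$, the vector $r_1$ and the matrix $r_2$ are smooth at
scale $2^k$, of sizes $C2^{-k}$ and $C_s2^{-2k}$. In each term, two factors of $\xi_1$
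are used to form $\nabla^2\theta$. Let $d_k$ be the $H^s$ norm of the part of $\theta$
with $2^{k-2}\le|\xi|\le2^{k+2}$. We list the contributions in units of
$\|\nabla^2\theta\|_{L^\infty}d_k^2$.

The term with the factor $2s$ is a finite sum of products of a function of $\xi_1$ and
a function of $\xi_2$. By (\ref{abel}) it contributes $Csk$. The term with $r_1$ and
$P_2$ contributes $C_s$. In the other two terms we localize $\xi_1$ with $\Delta_j$.
The term with $r_2$ then contributes $C_s(k-j)2^{j-k}$, and the term with $P_1$
contributes $C_s2^{2s(j-k)}$. Summing over $j<k$ and then over $k$ proves
(\ref{lose1}).
\end{proof}

We close the section with the proofs of Remark \ref{rems}(a) and (b). For (a), a
Lipschitz velocity propagates the $H^1$ norm. Also $\Gamma^{-1}(I-S_0)$ is bounded on
$L^\infty$, by the summation (\ref{abel}) applied to the reciprocal symbol, whose
dyadic increments are $O(j^{-2})$. Hence
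$M(\theta)\le C(\|\theta\|_{L^2}+\|\nabla u\|_{L^\infty})$.

For (b), let $\bar\theta$ be the steady state. While $M(\theta)\le M(\bar\theta)+1$
and $t\le c\log(s/4)$, (\ref{apriori}) bounds $\theta$ in $H^4$ and (\ref{stab}) keeps
$\theta-\bar\theta$ small in $L^2$. By interpolation $M(\theta-\bar\theta)$ stays
small, and a continuity argument concludes.

\section{The linearized equation near a saddle}\label{linear}

Here we obtain upper and lower bounds for the equation linearized around a smooth
solution. Call $\theta_0\in H^\infty$ \emph{admissible with rate $\nu$} if it has a
saddle $p_0$ of rate $\nu$ whose level set
$$
\Sigma=\{\theta_0=c\},\qquad c=\theta_0(p_0)\neq0,
$$
contains no other critical point. Note that $\Sigma$ is compact. We fix such a
$\theta_0$, together with $\mu\ge1$ and $s>3$.

Let $\lambda$ be a large parameter and $L=\log\lambda$. Constants never depend on
$\lambda$ or $t$. We write $A\lessapprox B$ if $A\le CL^CB$, and we call a quantity
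\emph{negligible} if it is $O(\lambda^{-n})$ for every $n$. A \emph{smooth} function or
vector field has all derivatives bounded uniformly in $\lambda$ and $t$.

\vskip .1in
We first choose the time scale. Replacing $\theta(t)$ by $\theta((2L)^{1-\mu}t)$ turns
(\ref{ohk}) into
\begin{equation}\label{resc}
\partial_t\theta+\{\gamma^L(D)\theta,\theta\}=0,\qquad\gamma^L=2L(\ell/L)^\mu .
\end{equation}
For $\mu=1$ nothing has changed. With $\nu_1=\nu+\epsilon$, define $z$, $z_\epsilon$
and $T$ by
\begin{equation}\label{defT}
\dot z=2\nu z^\mu,\quad\dot z_\epsilon=2\nu_1(z_\epsilon+2\epsilon)^\mu,\quad
z(0)=z_\epsilon(0)=1,\quad z(T)=\frac s2 .
\end{equation}
Thus $T=\log(s/2)/(2\nu)$ when $\mu=1$. Fix $0<\epsilon<\nu$ so small that
$z\le z_\epsilon\le z+\frac1{100}$ on $[0,T]$, and set
$$
\lambda_t=\lambda^{z(t)},\qquad N=N(t)=\lambda^{z_\epsilon(t)},\qquad
g=g(t)=2L(z_\epsilon+2\epsilon)^\mu .
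$$
Then $\dot N/N=\nu_1g$. The oscillation will have frequency $\lambda_t$ at the saddle,
and frequency at most $N$ everywhere.

Next we truncate the symbol above $N$. Let $Q$ be smooth and nondecreasing with
$Q(\tau)\le\tau$, $Q(\tau)=\tau$ for $\tau\le\epsilon$, and $Q(\tau)=2\epsilon$ for
$\tau\ge3\epsilon$. Put
\begin{equation}\label{trunc}
\gamma_t=2L\big(z_\epsilon+Q(\ell/L-z_\epsilon)\big)^\mu .
\end{equation}
These symbols satisfy (\ref{symb}) uniformly, and $0\le\gamma_t\le\min(g,\gamma^L)$.
Moreover $\gamma_t=\gamma^L$ for $\jp\xi\le N\lambda^\epsilon$, and $\gamma_t=g$ for
$\jp\xi\ge N\lambda^{3\epsilon}$.

The background solution $\bar\theta$ has datum $\theta_0$ and solves
$\partial_t\bar\theta+\{\bar\gamma(D)\bar\theta,\bar\theta\}=0$. If $\mu=1$, we take
$\bar\gamma=\gamma^L$ and \emph{assume that $T^*(\theta_0)>T$}. If $\mu>1$, we take
$\bar\gamma=\gamma_0$. In both cases $\bar\theta$ is bounded in every $H^k$ on $[0,T]$,
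uniformly for large $\lambda$. For $\mu>1$ this follows by continuity. While
$M(\bar\theta)\le M(\theta_0)+1$, Proposition \ref{lwp} bounds all Sobolev norms, and
then $\|\partial_t\bar\theta\|_{H^4}\le CL^{1-\mu}$.

Let $\Phi=\Phi_t$ be the flow of $\nabla^\perp\bar\gamma(D)\bar\theta$. It preserves
area and brackets, and the derivatives of $\Phi^{\pm1}$ are uniformly bounded. In
Lagrangian variables the linearized equation, with the truncated symbol, is
\begin{equation}\label{lin}
\partial_tw=ZGw+f,\qquad Z=\{\theta_0,\cdot\,\},\quad
Gw=\big(\gamma_t(D)(w\circ\Phi^{-1})\big)\circ\Phi .
\end{equation}
On $L^2$ the operator $G$ is self-adjoint with $0\le G\le g$, and Lemma \ref{comm}
gives
\begin{equation}\label{ZG}
\|[Z,G]\|_{L^2\to L^2}\le C .
\end{equation}
Since $G-g$ is smoothing, (\ref{lin}) is solvable in every $H^k$ for fixed $\lambda$.

\vskip .1in
We now introduce the vector fields. Choose $0<\delta<|c|/2$ so that $p_0$ is the only
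critical point in $\{|\theta_0-c|\le2\delta\}$, and let $U=\{|\theta_0-c|<\delta\}$. By
the Morse lemma there are coordinates $(x,y)\in[-2d,2d]^2$ on a neighborhood of $p_0$
in $U$ such that
$$
\theta_0=c+xy,\qquad Z=\rho\,(y\partial_y-x\partial_x),\qquad
\rho=\{x,y\},\quad\rho(0,0)=\nu .
$$
We take $d$ so small that $\nu_1/2<\rho<\nu_1$. Let $\zeta=\zeta_1(x)\zeta_1(y)$, where
$\zeta_1\in C_c^\infty(-d,d)$ equals $1$ on $[-d/2,d/2]$, and define
\begin{equation}\label{defV}
V=\zeta\,\omega\,\partial_x,\qquad\omega=\frac1{N^{1/3}+Ny^2} .
\end{equation}

A field $W$ is \emph{tangent} if $W\theta_0=0$ on $\Sigma$. In the Morse chart, the
smooth tangent fields are the smooth combinations of $x\partial_x$ and $y\partial_y$.
Let $\mathcal V$ consist of all smooth tangent fields, all fields $N^{-1}W$ with $W$
smooth, and $V$. A \emph{word} is a product $\bW=W_1\cdots W_k$ of $k\ge0$ fields from
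$\mathcal V$. For a number $\sigma=\sigma(\lambda)$, we write
$$
w=\cO(\sigma)\quad\mbox{if}\quad
\sup_{0\le t\le T}\|\bW w\|_{L^2}\lessapprox\sigma\quad\mbox{for every word }\bW .
$$
The constants may depend on the word. For initial data the condition is imposed at
$t=0$. The first two results of the section are upper bounds.

\begin{prop}\label{upper}
If $w$ solves (\ref{lin}) with $w(0)=\cO(\sigma)$ and $f=\cO(\sigma)$, then
$w=\cO(\sigma)$.
\end{prop}

\begin{lemma}\label{prod}
Let $w=\cO(\sigma)$ and $w'=\cO(\sigma')$. Then
$$
Gw=\cO(\sigma),\qquad\|w(t)\|_{L^\infty}\lessapprox\sigma N(t)^{2/3},\qquad
\{Gw,w'\}=\cO\big(N(T)^2\sigma\sigma'\big).
$$
\end{lemma}

For the lower bound, fix a real Schwartz function $\psi$ on $\R$ with $\psi(0)=1$ and
$\widehat\psi$ supported in $1\le|\eta|\le2$. Let $w_1$ solve
$$
\partial_tw_1=ZGw_1,\qquad w_1(0)=\zeta\,\psi(\lambda y).
$$
Since $N(0)=\lambda$, Proposition \ref{upper} gives $w_1=\cO(\lambda^{-1/2})$.

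\begin{prop}\label{lower}
There is a function $\phi(t,y)=\lambda_t\phi_*(t,\lambda_ty)$, with
$\widehat{\phi_*}(t,\cdot)$ supported in $C^{-1}\le|\eta|\le C$ and bounded with all its
derivatives, such that the functional
$$
I_t(w)=\int w(0,y)\,\zeta_1(y)\,\phi(t,y)\,dy
$$
satisfies $I_t(w_1(t))\to1$ as $\lambda\to\infty$, uniformly on $[0,T]$.
\end{prop}

We begin with two preliminary facts, and then prove the lemma and the two
propositions in turn. Call a function a \emph{coefficient} if every word maps it to a
uniformly bounded function. Let $h=N^{-1/3}$, and let $\mathcal C$ be the set of finite
sums of functions $a(x,y)\,b(y/h)$. Here $a$ is smooth and supported in the chart, and
$|b^{(k)}(\tau)|\le C_k\jp\tau^{-k}$ for all $k\ge0$. Each field of $\mathcal V$ maps
$\mathcal C$ to itself. Up to a cutoff, $\mathcal C$ contains
$$
\vartheta:=Ny^2\omega=\frac{y^2}{h^2+y^2}\in[0,1],\qquad\mbox{and}\qquad
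\omega=h(1-\vartheta).
$$
It follows that the components and divergences of the fields in $\mathcal V$ are
coefficients. It also follows that a nonempty word maps a smooth function, or a
component of $\Phi$, to a smooth function plus an element of $h\,\mathcal C$. In
particular $\bW\Phi$ is uniformly Lipschitz for every word. This is the first fact.

The second fact is the commutator bound
\begin{equation}\label{ad}
\big\|[W_1,[W_2,\dots,[W_k,G]\dots]]\big\|_{L^2\to L^2}\lessapprox1,\qquad
W_i\in\mathcal V .
\end{equation}
To prove it, write
\begin{equation}\label{kernel}
Gw(p)=g\,w(p)-\int_{\R^2}K(\Phi(p)-\Phi(p'))\,w(p')\,dp',\qquad\widehat K=g-\gamma_t,
\end{equation}
where functions on $\T^2$ are viewed as periodic. The symbol $\widehat K$ has $O(L)$
dyadic pieces of size $O(L)$. Near $\xi=0$, the homogeneous dyadic pieces of $\gamma_t$
are summable by (\ref{symb}). Hence
\begin{equation}\label{Kbound}
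\int|q|^{|\alpha|}|\partial^\alpha K(q)|\,dq\le C_\alpha L^2 .
\end{equation}
Commuting with $W$ applies $W_p+W_{p'}+\operatorname{div}W(p')$ to a kernel. The kernel
in (\ref{ad}) is therefore a sum of terms $\partial^\alpha K(\Phi(p)-\Phi(p'))$, each
multiplied by a bounded function and by $|\alpha|$ factors of the form
$\bW\Phi(p)-\bW\Phi(p')$. These factors are $O(|\Phi(p)-\Phi(p')|)$, so (\ref{ad})
follows from (\ref{Kbound}) and Schur's test.

\begin{proof}[Proof of Lemma \ref{prod}]
The first assertion follows from (\ref{ad}). For the others, the key inequality is
\begin{equation}\label{area}
\omega(y)\,(|y|+N^{-1})\ge C^{-1}N^{-4/3}\qquad(|y|\le2d).
\end{equation}
Around a point $(x_0,y_0)$ near the saddle, take the rectangle with sides $\omega(y_0)$
and $\frac12(|y_0|+N^{-1})$. On it, $\omega$ and $|y|+N^{-1}$ are comparable to their
values at the center. The one-dimensional Sobolev inequality in each variable bounds
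$|w(x_0,y_0)|$ by the area to the power $-1/2$, times the $L^2$ norms of words in $V$,
$y\partial_y$ and $N^{-1}\partial_y$ applied to $w$. By (\ref{area}) the result is
$\lessapprox\sigma N^{2/3}$. Away from the saddle we use charts in which $\partial_1$ is
tangent. The fields $\partial_1$ and $N^{-1}\partial_2$ then give the better factor
$N^{1/2}$.

Near the saddle, $\{w,w'\}=\rho(\partial_xw\,\partial_yw'-\partial_yw\,\partial_xw')$ and
$$
\partial_x=\omega^{-1}V,\qquad
\partial_y=\frac{y\,(y\partial_y)+N^{-1}(N^{-1}\partial_y)}{y^2+N^{-2}} .
$$
By (\ref{area}), the bracket is $N^{4/3}$ times a sum of products $a\,(Ww)(W'w')$ with
$W,W'\in\mathcal V$ and $a$ bounded. Applying $y\partial_y$ or $N^{-1}\partial_y$
preserves the bounds on these explicit functions $a$, so they are coefficients. Away
from the saddle the same holds with $N$ in place of $N^{4/3}$. We now replace $w$ by
$Gw$, apply a word, and estimate one factor in $L^2$ and the other in $L^\infty$. This
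gives the factor $N^{4/3}N^{2/3}=N^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
We select five fields that generate $\mathcal V$ in $U$ and have a triangular system of
commutators with $Z$. Two of them are $Z$ and $V$.

By a partition of unity there is a smooth field $Y$ such that $Y\theta_0=n(\theta_0)$,
where $n(\tau)=\tau-c$ for $|\tau-c|\le\delta$ and $n$ is supported in
$|\tau-c|<2\delta$. Near $p_0$ we take $Y=\frac12(x\partial_x+y\partial_y)$. In $U$,
every smooth tangent field is a smooth combination of $Z$ and $Y$. Also
\begin{equation}\label{cY}
[Y,Z]=\big(n'(\theta_0)-\operatorname{div}Y\big)Z .
\end{equation}

For the transversal fields we need a map $F=(F_1,F_2):\Sigma\to\R^2\simeq\mathbb C$. It
should equal $(x,y)$ near $p_0$, be smooth and nonzero on $\Sigma\setminus\{p_0\}$, and
satisfy $|ZF|\le\nu_1|F|$. The set $\Sigma\setminus\{p_0\}$ consists of finitely many
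closed orbits of $Z$, on which we put $F=1$, and of two orbits that run from the
$y$-axis to the $x$-axis. On the latter, put $F=x+iy$ where $|x|+|y|\le d'$. There
$|Z\log F|=\rho<\nu_1$. The values of $\log F$ at the two ends of the remaining arc
differ by $\pm i\pi/2$, and the time spent on that arc tends to infinity as $d'\to0$.
For small $d'$ we can therefore interpolate $\log F$ with $|Z\log F|\le\nu_1$.

Choose smooth fields $X_1,X_2$ supported in $U$, with $X_j\theta_0=F_j$ on $\Sigma$ and
with $X_1=\partial_y$, $X_2=\partial_x$ near $p_0$. There is a smooth matrix $A$ on
$\Omega$, of operator norm at most $\nu_1$, with $AF=-ZF$ on $\Sigma$. It is obtained by
gluing $\rho\operatorname{diag}(1,-1)$ near $p_0$ to local extensions of
$-(ZF)F^{\mathsf T}/|F|^2$. The field $[X_j,Z]-\sum_lA_{jl}X_l$ is then tangent, so
\begin{equation}\label{cX}
[X_j,Z]=\sum_lA_{jl}X_l+a_jZ+b_jY
\end{equation}
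with smooth $a_j,b_j$. In $U$ every smooth field is a smooth combination of
$Z,Y,X_1,X_2$.

Finally, a direct computation gives
\begin{equation}\label{cV}
[V,Z]=\alpha V+\zeta\omega\frac{\partial_x\rho}{\rho}Z-(Z\zeta)\,\omega\,\partial_x,
\qquad\partial_tV=-\beta V,
\end{equation}
where
$$
\alpha=\rho\,(2\vartheta-1),\qquad\beta=\nu_1g\,\frac{1+2\vartheta}3 .
$$
The field $(Z\zeta)\omega\partial_x$ has two parts. The part containing $\zeta_1'(y)$ is
$N^{-1}$ times a smooth field. The part containing $\zeta_1'(x)$ is $\omega$ times a
smooth tangent field.

Give $Z$ level $0$, $Y$ level $1$, $N^{-1}X_1$ and $N^{-1}X_2$ level $2$, and $V$ level
$3$. The level of a word in these five fields is the sum of the levels of its letters.
One word is \emph{earlier} than another if it is shorter, or has the same length and a
lower level. We show by induction in this order that $\|\bW w\|_{L^2}\lessapprox\sigma$.

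Apply $\bW=W_1\cdots W_k$ to (\ref{lin}), and commute $\partial_t$, $Z$, $G$ and all
coefficients to the left. By (\ref{ad}) and (\ref{cY})--(\ref{cV}),
$$
\partial_t\bW w=ZG\,\bW w+\sum_{i=1}^kB_i+\bW f+\mathcal R,
$$
where $\|\mathcal R\|_{L^2}\lessapprox\sum\|\bW'w\|_{L^2}$, summed over the earlier
words $\bW'$, and
$$
B_i=\begin{cases}
[Z,G]\,Z\,\bW_iw&\mbox{if }W_i=Z,\\
0&\mbox{if }W_i=Y,\\
\sum_lA_{jl}\,G\,\bW_{i,l}\,w-\nu_1g\,\bW w&\mbox{if }W_i=N^{-1}X_j,\\
(\alpha G-\beta)\,\bW w&\mbox{if }W_i=V .
\end{cases}
$$
Here $\bW_i$ is $\bW$ with its $i$-th letter deleted, and $\bW_{i,l}$ is $\bW$ with that
letter replaced by $N^{-1}X_l$. The term $[W_i,G]\,Z\,\bW_iw$ arises for every $i$. When
$W_i\ne Z$ it belongs to $\mathcal R$, because $Z\bW_i$ has a lower level than $\bW$.

Let $\mathcal N^2=\sum\|\bW w\|_{L^2}^2$, summed over the words of a given length and
level. We pair each equation with $\bW w$ and sum. By (\ref{ZG}), the terms $ZG\bW w$
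and the $B_i$ with $W_i=Z$ contribute at most $C\mathcal N^2$. The $B_i$ of level $2$
have a nonpositive contribution after summation over $j$, because $|A|\le\nu_1$ and
$\|G\|\le g$. For $W_i=V$ put $v=\bW w$, which is supported in the chart. Polarization
and $0\le G\le g$ give
$$
\int\alpha v\,Gv\le\frac1{4\nu_1}\int(\alpha+\nu_1)v\;G\big((\alpha+\nu_1)v\big)
\le\frac g{4\nu_1}\int(\alpha+\nu_1)^2v^2\le\int\beta v^2 .
$$
The last step is the inequality
$\frac14\big(1+\frac\rho{\nu_1}(2\vartheta-1)\big)^2\le\frac13(1+2\vartheta)$. It holds
at $\vartheta=0$ and $\vartheta=1$, hence on $[0,1]$ by convexity. Altogether,
$\frac d{dt}\mathcal N^2\le C\mathcal N^2+CL^C\sigma\mathcal N$, and the induction
closes.

Let $\chi_1$ be a smooth function of $\theta_0$, supported in $U$ and equal to $1$ near
$\Sigma$. We have shown that $\chi_1w=\cO(\sigma)$. Let $\chi_2$ be smooth, supported in
$U\setminus\Sigma$, and equal to $1$ near the support of $\nabla\chi_1$. Since $Z$ and
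$Y$ span the tangent plane in $U\setminus\Sigma$, we also have
$\|\chi_2w\|_{H^k}\lessapprox\sigma$ for all $k$. The remaining part $w^o=(1-\chi_1)w$
solves
$$
\partial_tw^o=ZGw^o-Z[\chi_1,G]w+(1-\chi_1)f .
$$
The kernel of $[\chi_1,G](1-\chi_2)$ vanishes near the diagonal, so (\ref{Kbound}) gives
$\|[\chi_1,G]w\|_{H^k}\lessapprox\sigma$ for all $k$. The same bounds hold for $w^o(0)$
and $(1-\chi_1)f$, because every smooth field supported away from $\Sigma$ is tangent.
Applying (\ref{linlose}) to $w^o\circ\Phi^{-1}$, we find
$\|w^o\|_{H^k}\lessapprox\sigma$ for all $k$. Hence $w^o=\cO(\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
We reduce (\ref{lin}) to an equation on the axis $x=0$. Let $\mathbf n=\mathbf n(t)$ be
the gradient of $y\circ\Phi_t^{-1}$ at $\Phi_t(p_0)$, so that $|\mathbf n|$ is comparable
to $1$. Let $G_1$ be the one-dimensional multiplier with symbol
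$\gamma_t(\eta\mathbf n)$. Define $\phi$ by
$$
\partial_t\phi=\nu G_1\phi_1,\qquad\phi_1:=\partial_y(y\phi),\qquad
\widehat\phi(0,\eta)=\Psi(\eta/\lambda),
$$
where $\Psi\in C_c^\infty(\R\setminus\{0\})$ is real, even, and equal to $1$ for
$1\le|\eta|\le2$. Then $\widehat\phi$ is constant along the curves
$\dot\eta=\nu\gamma_t(\eta\mathbf n)\eta$. In the variable $\tau=\log(|\eta|/\lambda_t)$
these curves solve
$$
\dot\tau=\nu\big(\gamma_t(\lambda_te^\tau\mathbf n)-2Lz^\mu\big).
$$
The right side is bounded at $\tau=0$, and all its $\tau$-derivatives are bounded by
(\ref{symb}). Thus $\phi$ has the stated form. Also $I_0(w_1(0))=\psi(0)=1$ up to a
negligible error.

Write $w=w_1$, and set $r=\lambda^{1/50}/\lambda_t$ and $R=\lambda^{-1/100}\lambda_t$.
Then $Nr\le\lambda^{3/100}$ and $r\ll N^{-2/3}$. By Lemma \ref{prod},
\begin{equation}\label{point}
|w|+|Gw|\lessapprox\lambda^{-1/2}N^{2/3},\quad
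|\partial_yw|\lessapprox\lambda^{-1/2}N^{5/3},\quad
|\partial_xw|\lessapprox\lambda^{-1/2}N,
\end{equation}
where the last two bounds are used for $|x|,|y|\le Cr$. On $x=0$ we have
$Z=\rho y\partial_y$. The function $\partial_y(\rho y\zeta_1\phi)-\nu\zeta_1\phi_1$ has
$L^1$ norm $O(\lambda_t^{-1})$. With $v(y)=\zeta_1(y)w(0,y)$, integration by parts gives
\begin{equation}\label{dI}
\frac d{dt}I_t(w)=\nu\int v\,G_1\phi_1\,dy-\nu\int(Gw)(0,y)\,\zeta_1\phi_1\,dy
+O(\lambda^{-1/4}).
\end{equation}

We claim that the two integrals differ by $O(\lambda^{-1/4})$. In (\ref{kernel}) split
$K=K^{\rm lo}+K^{\rm hi}$, where $\widehat K^{\rm lo}=\chi(\xi/R)\widehat K$. The $n$-th
derivatives of the part of $Gw$ that comes from $K^{\rm lo}$ are
$\lessapprox R^n\|w\|_{L^\infty}$. On the other hand, $\phi_1$ is $\lambda_t^{-n}$ times
the $n$-th derivative of a function bounded in $L^1$. This part is therefore negligible.

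Next, $\|K^{\rm hi}\|_{L^1}\lessapprox1$. Since $Rr=\lambda^{1/100}$, both $K^{\rm hi}$
and $\phi_1$ have negligible $L^1$ norm outside the ball of radius $r$. For
$|y|,|q|\le r$, the point $\Phi^{-1}(\Phi(0,y)-q)$ has coordinates
$\big(O(r),\,y-\mathbf n\cdot q+O(r^2)\big)$. By (\ref{point}), the value of $w$ there
differs from $v(y-\mathbf n\cdot q)$ by
$$
\lessapprox\lambda^{-1/2}(Nr+N^{5/3}r^2)\le2\lambda^{-1/2+3/100}.
$$
Up to $O(\lambda^{-1/4})$, the second integral in (\ref{dI}) is thus
$$
\int\Big(g\,v(y)-\int K^{\rm hi}(q)\,v(y-\mathbf n\cdot q)\,dq\Big)\phi_1(y)\,dy .
$$
This equals $\int v\,G_1\phi_1\,dy$, because
$g-\widehat K^{\rm hi}(\eta\mathbf n)=\gamma_t(\eta\mathbf n)$ on the support of
$\widehat{\phi_1}$. The claim follows, and so $I_t(w_1(t))=1+O(\lambda^{-1/4})$.
\end{proof}

\section{Blow-up and nonexistence for generic data}\label{generic}

Theorems \ref{main}, \ref{super} and \ref{smooth}(a) all follow from one statement about
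norm inflation.

\begin{prop}\label{inflate}
Let $\mu\ge1$ and $s>3$, let $\theta_0$ be admissible with rate $\nu$, and let $T$ be
given by (\ref{defT}). If $\mu=1$, assume that $T^*(\theta_0)>T$. Then for every $B$ and
every sufficiently large $\lambda$ there is $\theta_0'\in H^\infty$, with
$\|\theta_0'-\theta_0\|_{H^s}\le C\lambda^{-1/4}$, for which (\ref{resc}) has no strong
solution with $\|\theta\|_T\le B$.
\end{prop}

\begin{proof}
We first construct approximate solutions. With $w_1$ as in Section \ref{linear}, define
$w_j$ for $j\ge2$ by
$$
\partial_tw_j=ZGw_j-\sum_{i=1}^{j-1}\{Gw_i,w_{j-i}\},\qquad w_j(0)=0 .
$$
Proposition \ref{upper} and Lemma \ref{prod} give
$w_j=\cO(\lambda^{-j/2}N(T)^{2j-2})$ by induction. Let $0<a\le a_0:=\lambda^{1/4-s}$.
Since $N(T)^2\le\lambda^{s+1/50}$,
\begin{equation}\label{small}
a^jw_j=\cO\big(N(T)^{-2}\lambda^{-j/8}\big).
\end{equation}
For a fixed large integer $J$ put
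$$
w^a=\sum_{j=1}^Ja^jw_j,\qquad\theta^a=(\theta_0+w^a)\circ\Phi^{-1}
=\bar\theta+w^a\circ\Phi^{-1}.
$$
Then $\|\theta^a(0)-\theta_0\|_{H^s}\le Ca\lambda^{s-1/2}\le C\lambda^{-1/4}$. By
(\ref{small}) and Lemma \ref{prod}, we have $\|\theta^a\|_{H^1}\le C$ and
$\|\theta^a\|_{W^{2,\infty}}\le\lambda^s$. The residual
$E=\partial_t\theta^a+\{\gamma^L(D)\theta^a,\theta^a\}$ equals
$$
\sum_{\substack{i,j\le J\\i+j>J}}a^{i+j}\{Gw_i,w_j\}\circ\Phi^{-1}
+\big\{(\gamma^L-\bar\gamma)(D)\bar\theta
+(\gamma^L-\gamma_t)(D)(w^a\circ\Phi^{-1}),\;\theta^a\big\}.
$$
The last bracket is negligible in each $H^k$. Indeed, $\gamma^L-\bar\gamma$ vanishes for
$\jp\xi\le\lambda$ and $\bar\theta$ is bounded in every Sobolev space. Likewise
$\gamma^L-\gamma_t$ vanishes for $\jp\xi\le N\lambda^\epsilon$, while
$\|w^a\|_{H^n}\lessapprox N^n$ for all $n$. Lemma \ref{prod} and (\ref{small}) now give
\begin{equation}\label{resid}
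\|E\|_{L^\infty_tH^k}\lessapprox\lambda^{sk-J/8}\qquad(k\ge0).
\end{equation}

Next we show that some $\theta^a$ has large second derivatives. By the invertibility of
the Vandermonde matrix,
\begin{equation}\label{vand}
a_0w_1=\sum_{i=1}^J\kappa_i\,w^{ia_0/J},
\end{equation}
with numbers $\kappa_i$ that depend only on $J$. Moreover
$\int_0^T\lambda_t^2\,dt\ge\lambda^s/(CL)$. By Proposition \ref{lower}, one of the values
$a=ia_0/J$ therefore satisfies
\begin{equation}\label{big}
\int_0^T\lambda_t^2\,|I_t(w^a)|\,dt\ge\frac{\lambda^{1/4}}{CL} .
\end{equation}
Take $\theta_0'=\theta^a(0)$ for this $a$.

Suppose that $\theta$ is a strong solution of (\ref{resc}) with this datum and with
$\|\theta\|_T\le B$. The difference $e=\theta-\theta^a$ vanishes at $t=0$ and satisfies
$$
\partial_te+\{\gamma^L(D)\theta^a,e\}+\{\gamma^L(D)e,\theta\}=-E .
$$
When this is paired with $e$, the first bracket drops out. The large Hessian of
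$\theta^a$ thus plays no role. In the second bracket write $\gamma^L=\gamma'+\gamma''$,
where $\gamma'$ is given by (\ref{trunc}) with $z_\epsilon$ replaced by $J$. Lemma
\ref{comm} applies to $\gamma'$, uniformly in $\lambda$. The symbol $\gamma''$ vanishes
for $\jp\xi\le\lambda^J$ and is $O(\jp\xi^{1/2})$, so
$$
\Big|\int\{\gamma''(D)e,\theta\}\,e\Big|=\Big|\int\gamma''(D)e\;\{\theta,e\}\Big|
\le C\lambda^{-J/2}\|\nabla\theta\|_{L^\infty}\|e\|_{H^1}^2 .
$$
Since $e$ is bounded in $H^1$, we obtain
$$
\frac d{dt}\|e\|_{L^2}^2\le C\|\theta\|_{W^{2,\infty}}
\big(\|e\|_{L^2}^2+\lambda^{-J/2}\big)+2\|E\|_{L^2}\|e\|_{L^2}.
$$
Hence $\|e\|_{L^2}\lessapprox\lambda^{-J/8}$. We also have
$\|e\|_{L^\infty}\le C\|e\|_{L^2}^{2/3}\|e\|_{W^{2,\infty}}^{1/3}$. For $J\ge20s$ this
yields $\int_0^T\|e\|_{L^\infty}dt\le C\lambda^{-s}$.

The form of $\phi$ gives $|I_t(v)|\le C\|v\|_{L^\infty}$. After two integrations by
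parts it also gives $|I_t(v)|\le C\lambda_t^{-2}\|v\|_{W^{2,\infty}}$. Since
$w^a=(\theta-\bar\theta-e)\circ\Phi$, we conclude that
$$
\int_0^T\lambda_t^2|I_t(w^a)|\,dt\le C\int_0^T\big(\|\theta-\bar\theta\|_{W^{2,\infty}}
+\lambda^s\|e\|_{L^\infty}\big)\,dt\le C .
$$
For large $\lambda$ this contradicts (\ref{big}).
\end{proof}

To apply Baire's theorem we need a density property and a closedness property. Let
$\mathcal E(T,B)$ be the set of data for which (\ref{ohk}) has a strong solution with
$\|\theta\|_T\le B$.

\begin{lemma}\label{dense}
Let $3<s\le\infty$.

{\rm (a)} The functions with a saddle are dense in $H^s$. The sets
$O_q=\{\theta_0\in H^s:\nu(\theta_0)>q\}$, $q\ge0$, are open. The admissible functions
with rate greater than $q$ are dense in $O_q$.

{\rm (b)} $\mathcal E(T,B)\cap H^s$ is closed in $H^s$. The same is true if
$\|\theta\|_T$ is replaced by the norm of $L^\infty(0,T;H^1\cap W^{2,\infty})$.
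\end{lemma}

\begin{proof}
(a) On $\T^2$, Morse functions are dense and each has a saddle. On $\R^2$, approximate
by a function in $C_c^\infty$ and add a small bump with a saddle outside its support.
Openness follows from $H^s\subset C^2$ and the implicit function theorem. Now let
$\theta_0\in H^\infty$ have a saddle $p_0$. Take a cutoff $\chi_0$ equal to $1$ near
$p_0$ whose support contains no other critical point. For small $\tau$, the function
$\theta_0+\tau\chi_0$ has the same critical points, and only the value at $p_0$ changes.
By Sard's theorem it is admissible, with the same rate, for almost every small $\tau$.

(b) Let $\theta_n$ be solutions that obey the bound and have convergent data. Then
$\theta_n$ and $\Gamma\theta_n$ are bounded in $L^\infty_tH^{1/2}$, and their time
derivatives are bounded in $L^\infty_tH^{-4}$. Along a subsequence both converge in
$C_tL^2_{\rm loc}$, and $\nabla\theta_n$ converges weakly. We can thus pass to the limit
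in $\Gamma\theta_n\nabla\theta_n$. The bound is preserved by lower semicontinuity and
Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness are contained in Proposition \ref{lwp}. For rational $q>0$ let
$T_q=\log(s/2)/(2q)$. We claim that $\mathcal E(T_q,B)\cap O_q$ is nowhere dense in
$H^s$ for each $B\in\mathbb N$. Otherwise, by Lemma \ref{dense}, $\mathcal E(T_q,B)$
contains a ball centered at an admissible $\theta_0$ of rate $\nu>q$. Then
$T^*(\theta_0)\ge T_q>\log(s/2)/(2\nu)$, and Proposition \ref{inflate} produces data in
this ball that are not in $\mathcal E(T_q,B)$. This proves the claim.

Remove these countably many sets from the dense open set $O_0$. The remaining data form
a residual set. Each of them satisfies $T^*\le T_q$ for all rational
$0<q<\nu(\theta_0)$, which is (\ref{life}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
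Let $\mathcal F_n$ be the set of data in $H^\infty$ that have a solution on $[0,1/n]$
bounded by $n$ in $H^1\cap W^{2,\infty}$. It is closed. If it has interior points, then
for some $s>3$ it contains all functions of $H^\infty$ in an $H^s$ ball centered at an
admissible $\theta_0$. Let $T$ be given by (\ref{defT}). For large $\lambda$ we have
$(2L)^{1-\mu}T<1/n$. Every datum in $\mathcal F_n$ then has a strong solution of
(\ref{resc}) with $\|\theta\|_T\le n(1+T)$, which contradicts Proposition \ref{inflate}.
Hence the complement of $\bigcup_n\mathcal F_n$ is residual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}(a)]
Let $\mathcal G_n$ be the set of $\theta_0\in H^\infty$ with $\|\theta_0\|_{H^1}\le n$,
$T^*=\infty$, and $\|\nabla^2\theta(t)\|_{L^\infty}\le nH(t)$ for all $t$. Applying
(\ref{stab}) to $\theta$ and its translates bounds $\|\theta(t)\|_{H^1}$. So for every
$T$ the closure of $\mathcal G_n$ lies in some $\mathcal E(T,B)$. If this closure had
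interior points, it would contain all functions of $H^\infty$ in an $H^s$ ball centered
at an admissible $\theta_0$, for some $s>3$. Proposition \ref{inflate} excludes this.
Every datum outside $\bigcup_n\mathcal G_n$ satisfies the stated alternative.
\end{proof}

\section{Blow-up of smooth solutions under a small force}

It remains to prove Theorem \ref{smooth}(b). The idea is that, at a point where one
second derivative is very large, a small smooth perturbation creates a saddle with a
very large rate.

\begin{proof}[Proof of Theorem \ref{smooth}(b)]
We first observe that a force can move a state $\theta'\in H^\infty$ to a nearby state
$\theta''\in H^\infty$ in an arbitrarily short time. Interpolate linearly between the two
states over a time $\tau$, and define the force by the equation. As $\tau\to0$, its
$L^1_tH^m$ norm tends to $\|\theta''-\theta'\|_{H^m}$. We call this a \emph{kick}. By
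Lemma \ref{dense}, a first kick of $L^1_tH^k$ norm less than $\delta/2$ brings $\theta_0$
to an admissible state $\theta_1$.

Suppose that we have reached an admissible state $\theta_n$ of rate $\nu_n$. Let
$s=s_n=k+n+3$ and $T_n=\log(s_n/2)/(2\nu_n)$. If $T^*(\theta_n)\le T_n$, we switch the
force off. The solution then blows up as required, by Proposition \ref{lwp}.

Otherwise we use the approximate solutions $\theta^a$ of Section \ref{generic}, built on
$\theta_n$ with $T=T_n$ and $J>8s^2$. By (\ref{resid}), $\theta^a$ solves the equation
with a force that tends to zero in $L^1_tH^{s}$ as $\lambda\to\infty$. It is reached from
$\theta_n$ by a kick of size $O(\lambda^{-1/4})$. By (\ref{vand}) and Proposition
\ref{lower}, we can choose $a$ with $\lambda^s|I_T(w^a)|\ge\lambda^{1/4}/C$. Now
$\lambda^s\phi(T,\cdot)$ is the second derivative of a function that is bounded in $L^1$
and negligible for $|y|\ge r$. Hence there is $y_*$ with $|y_*|\le r$ such that, at time
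$T$,
$$
\pm\,\partial_y^2w^a(0,y_*)\ge\lambda^{1/4}/C
$$
for one choice of sign. At the same point, (\ref{small}) and Lemma \ref{prod} give
$$
|\nabla w^a|\lessapprox N^{-1/3},\qquad|\partial_x^2w^a|\lessapprox N^{-2/3},\qquad
|\partial_x\partial_yw^a|\lessapprox\lambda^{-1/8}.
$$

In the Morse chart, $\theta^a(T)\circ\Phi_T=c+xy+w^a$. Add to it the function
$$
\zeta\,\big(b_1x+b_2y\mp\lambda^{-1/8}x^2\big),
$$
with $b_1,b_2=o(1)$ chosen so that $(0,y_*)$ becomes a critical point. This perturbation
tends to zero in every Sobolev norm. For large $\lambda$, the Hessian determinant at
$(0,y_*)$ is at most $-\lambda^{1/8}/C$. In Eulerian variables this determinant is only
multiplied by $\rho^2$. As in Lemma \ref{dense}, a further arbitrarily small perturbation
makes the new function admissible without changing its rate. A kick therefore takes
$\theta^a(T)$ to an admissible state $\theta_{n+1}$ with
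$\nu_{n+1}\ge\lambda^{1/16}/C$.

We choose $\lambda$ so large, and the two kicks so short, that the following hold. The
force used in this stage has $L^1_tH^{s_n}$ norm less than $\delta2^{-n-1}$, the kicks
last at most $2^{-n}$, and $T_{n+1}\le2^{-n}$. If the process never stops, its total
duration is finite. The force of each stage lies in every $L^1_tH^m$, and
$s_n\to\infty$, so the total force lies in every $L^1_tH^m$. Its $L^1_tH^k$ norm is less
than $\delta$. Finally, $\|\nabla^2\theta_n\|_{L^\infty}\ge\nu_n\to\infty$.
\end{proof}

\end{document}
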